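\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}
\def\LL{\mathbb L}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}
\def\FF{\overline F}\def\MM{\mathfrak M}
\def\cC{\mathscr C}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cG{\mathcal G}
\def\one{\mathbf 1}
\def\ord{\operatorname{ord}}\def\ac{\operatorname{\overline{ac}}}
\def\rv{\operatorname{rv}}\def\vol{\operatorname{vol}}
\def\acl{\operatorname{acl}}\def\dcl{\operatorname{dcl}}
\def\Aut{\operatorname{Aut}}
\def\Def{{\rm Def}}\def\Int{{\rm Int}}\def\CL{{\rm CL}}

\begin{document}
\title{Motivic integration on interpretable sets}
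\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic zero. The main theorem of Cluckers and Loeser \cite[Theorem 10.1.1]{CL} attaches a functorial push-forward $f_!$ to each definable map between definable subsets of $K(\!(t)\!)^m\times K^n\times\ZZ^r$, where $K$ ranges over the fields containing $k$. This category is not closed under quotients. It contains neither the family of rings $K[t]/t^n$, nor spaces of lattices, nor general orbit spaces.

In this paper we extend the theorem to all \emph{interpretable} sets, that is, to quotients of definable sets by definable equivalence relations. Both the source and the target of $f$ may be quotients.

\subsection{}
There are three results.

Theorem \ref{main} gives existence and uniqueness of integrals with parameters on interpretable sets. They satisfy Fubini's theorem, base change and the change of variable formula. Quotients of definable subsets of $K^n$ are admitted among the coefficients, but no new element is inverted, and the semirings of \cite{CL} embed in ours.

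Theorem \ref{functor} deduces that the functor $f_!$ of \cite{CL} extends to all interpretable sets, with all of its axioms.

Theorem \ref{integral} concerns families whose members are, like $K[t]/t^n$, of finite type over $K$. Such a member has a class of its own over $K$. The formula for the integral of $1$ computes this class up to definable bijection, with no cancellation and no inversion of $\LL$.

Theorems \ref{main} and \ref{integral} also hold when analytic functions are added to the language.

\subsection{}\label{example}
An example shows the method. Write $\cO=K[\![t]\!]$ and let $X_n$ be the set of unordered pairs of distinct cosets of $t^n\cO$ in $\cO$. Given such a pair, pick a point in each coset, say $z$ and $z'$, and put $a=(z+z')/2$, $d=(z-z')^2/4$ and $j=\ord(z-z')$. As the choice varies, $(a,d)$ runs through a product of two balls, of volume $\LL^{-2n-j}$. Moreover $(a,d)$ determines the pair. So we integrate $\LL^{2n+j}$ over all $(a,d)$, and find
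\[
[K^{\times2}]\sum_{0\le j<n}\LL^{2n-j-1}.
\]
Over a finite field of odd order $q$ this expression gives $q^n(q^n-1)/2$, as it should.

Our main structural result, Theorem \ref{frames}, says that this always happens. Any element of an interpretable set acquires coordinates once finitely many points have been chosen, each in a ball determined by the element and the previous choices. Since the volume of a ball is invertible, the choices can be averaged out.

\subsection{}
Counting by means of weighted integrals goes back to Denef \cite{D}. Hrushovski, Martin and Rideau \cite{HMR} treat arbitrary definable equivalence relations over $p$-adic fields through elimination of imaginaries. In the appendix to \cite{HMR}, Cluckers instead integrates a function having mass one on each class, and we borrow this idea. The closest earlier work is that of Nguyen \cite{N}, who makes the idea motivic, in an axiomatic setting which includes analytic languages. To do so he inverts the classes of all nonempty definable sets over the residue field. Theorem \ref{frames} removes the need for this division. The theories of Hrushovski and Kazhdan \cite{HK} and of Stout and Vermeulen \cite{SV} integrate over the valued field and leading term sorts.

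For the Denef--Pas language, weak elimination of imaginaries is due to Hils and Rideau-Kikuchi \cite{HR} and, for arbitrary residue fields, to Rideau-Kikuchi and Vicar\'{\i}a \cite{RV}. From them we take the strategy of finding, in a definable set, a definable type of the algebraic closure with finitely many conjugates. We do not use a classification of imaginaries. This is why we can allow analytic functions, which are known to create new imaginaries \cite{HHM}.

\subsection{}
Sections \ref{sets} and \ref{dimension} fix the setting. Section \ref{secframes} proves the structural result and Section \ref{functions} defines constructible functions. The first two theorems are stated in Section \ref{statements} and proved in Sections \ref{proofmain} and \ref{prooffunctor}. The third occupies Section \ref{comparison}. We do not treat positive residue characteristic, nor arbitrary Hensel minimal languages.

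\part{Preliminary constructions}

\section{Interpretable sets}\label{sets}

\subsection{Languages}
In the \emph{algebraic case} we use the Denef--Pas language of \cite{CL}, with Presburger symbols and constants from $k(\!(t)\!)$ and $k$. In the \emph{analytic case} we add symbols for the series in $k[\![t]\!]\langle x_1,\dots,x_m\rangle[\![y_1,\dots,y_n]\!]$, as in \cite{CLR}. They are evaluated for $\ord x_i\ge0$, $\ord y_j>0$, and are zero elsewhere. In both cases terms may use the inverse, with $0^{-1}=0$.

We work in the common theory of the fields $K(\!(t)\!)$, $K\supset k$. Its definable sets are the definable subassignments of \cite{CL}, and they form the category $\Def$. We denote the three sorts by $F$, $K$ and $\ZZ$, writing $\Gamma$ for the last one in an arbitrary model. A \emph{ball of radius $\alpha$} is a set $z+t^\alpha\cO=\{x:\ord(x-z)\ge\alpha\}$.

An \emph{interpretable set} is the quotient of an object of $\Def$ by a definable equivalence relation. Subsets and maps are called definable if their lifts are. Every sort is the image of a definable subset of some $\cO^n$, hence so is every interpretable set.

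A \emph{residue set} is the quotient of a definable subset of $K^n$ by a definable equivalence relation. An \emph{auxiliary set} is a product $Q\times\ZZ^r$ with $Q$ a residue set. An interpretable set is \emph{basic} if it embeds definably in $F^l\times A$ with $A$ auxiliary. Basic sets are closed under definable subsets, products and finite disjoint unions.

\subsection{Known results}
We use the following facts. For (K1)--(K4) see \cite[\S\S2, 3, 7]{CL} and \cite{CHR}, and in the analytic case \cite{CLR,CLip,LR}.

\smallskip\noindent(K1) Every formula in $(x,\xi,\gamma)\in F^l\times K^n\times\ZZ^r$ is equivalent to a finite disjunction of formulas $\psi(\ac g(x),\xi)\wedge\vartheta(\ord g(x),\gamma)$. Here $g$ is a tuple of terms, $\psi$ a ring formula and $\vartheta$ a Presburger formula. The same holds when $\xi$ ranges over a residue set: make the $\vartheta$ mutually exclusive and saturate each $\psi$.

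\smallskip\noindent(K2) Let $S$ be basic, $A$ auxiliary, and $Z\subset S\times F\times A$ definable. There is a definable family of nonempty finite sets $\Sigma_s\subset F$ such that the fibre $Z_{s,z}$ is constant for $z$ in any ball disjoint from $\Sigma_s$. Any definable family over $S$ of finite subsets of $F^m$ embeds over $S$ in some $S\times K^n\times\ZZ^r$.

\smallskip\noindent(K3) On the valued field, $\acl$ has the exchange property over any parameters, and is unchanged by adding auxiliary parameters. A tuple in $F^m$ is independent over $B$ if and only if every $B$-definable set containing it has nonempty interior. Definable functions are generically $C^1$.

\smallskip\noindent(K4) If $F$ is a model, its structure without $\ac$ extends uniquely to the algebraic closure $\FF$. The resulting theory eliminates quantifiers, and definable subsets of the line are finite Boolean combinations of open balls, closed balls and points. An element of $F$ which is algebraic over $B\subset F$ is also algebraic over $B$ in this theory.

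\smallskip\noindent(K5) For $S$ in $\Def$, let $\cC_+^\CL(S)$ be the semiring of positive constructible motivic functions. Integration over $F^m\times K^n\times\ZZ^r$ with parameters in $S$ is defined, is linear, and satisfies Fubini's theorem and the change of variable formula (\cite[\S14]{CL}; \cite{CL2} in the analytic case). Families of bounded subsets of $F^m$ have a volume, which commutes with base change because cell decompositions pull back (see also \cite{CR}). The ball $c+t^\gamma(\xi+t\cO)$, with parameters $(c,\gamma,\xi)\in F\times\ZZ\times K$, has volume $\LL^{-\gamma-1}$.

\subsection{}\label{cells}
The mean of a finite subset of a ball lies in that ball, since the residue characteristic is zero. In (K2), let $D$ be a maximal ball disjoint from $\Sigma_s$, of radius $\gamma+1$. Let $c$ be the mean of the points of $\Sigma_s$ in the ball of radius $\gamma$ containing $D$. Then
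\[
D=c+t^\gamma(\xi+t\cO)
\]
for a unique $\xi\in K$. There are finitely many possible $c$ for each $s$. So these balls are parametrized by a definable subset of some $S\times K^n\times\ZZ^r$, on which $c,\gamma,\xi$ are definable functions.

\section{Dimension theory and charts}\label{dimension}

\subsection{}
In this section and the next, $F$ is a sufficiently saturated and homogeneous model. For a tuple $a$ in $F$, let $\dim(a/B)$ be its rank for $\acl$. For an element $x$ of an interpretable set, choose $a$ with $x\in\dcl(a)$ and put
\[
\dim(x/B)=\dim(a/B)-\dim(a/Bx).
\]
Additivity of rank shows that this does not depend on $a$ and that $\dim(xy/B)=\dim(x/By)+\dim(y/B)$. It does not increase with $B$, since $a$ can be chosen independent from the new parameters over $Bx$. Auxiliary elements have dimension zero. The dimension of an interpretable set is the largest dimension of its elements, in all models.

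\begin{definition}
A \emph{chart of length $m$} for $f:X\to Y$ is a definable map $u:X\to F^m$ such that $\dim(x/f(x),u(x))=0$ for all $x$. We call $f$ \emph{discrete} if the empty tuple is a chart. Given a chart of length $m$, a definable set $N\subset X$ is \emph{negligible} if $\dim(x/f(x))<m$ for all $x\in N$.
\end{definition}

Charts and negligible sets are preserved by base change. If $X$ and $Y$ are basic and $u$ is a chart, then by compactness and (K2) there is a definable map $a$ to an auxiliary set such that $(f,u,a)$ is injective.

\begin{prop}\label{charts}
In the algebraic case every morphism has a chart.
\end{prop}

\begin{proof}
We may take $Y$ to be a point and $X$ a quotient of a subset of $F^n$. By (K1) there is $D$ such that the polynomials of degree at most $D$ vanishing on a class define a variety of the same dimension as that class. Let $c(x)$ code this space of polynomials by its echelon basis. If $a$ is generic in the class $x$, then $\dim(a/c(x))\le\dim(a/x)$. Hence $\dim(x/c(x))=0$.
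\end{proof}

\subsection{Jacobians}\label{jac}
Let $w\in F^m$ be independent over $B$ and let $w'\in F^m$ be algebraic over $Bw$. Then $w'$ lies on a local $C^1$ branch of a $B$-definable finite-valued function of $w$. We write $\partial w'/\partial w$ for its Jacobian determinant. The chain rule holds.

Let $u,u'$ be charts of the same length $m$ for $f$. On the closed set of types where $\dim(x/f(x))=m$, the order of $\partial u'/\partial u$, computed over $f(x)$, is locally given by definable functions. By compactness it is given there by one definable function $X\to\ZZ$. This function is unique outside a negligible set, and we denote it by $\ord(\partial u'/\partial u)$.

\section{Frames}\label{secframes}

\subsection{Statement and first reductions}
\begin{definition}
A \emph{frame} of an interpretable set $X$ is a basic definable subset $U\subset X\times F^M$ with the following property. If $U_j$ is its projection to $X\times F^j$, then $U_0=X$ and every fibre of $U_j\to U_{j-1}$ is a ball. We denote the radius of this ball by $\alpha_j:U_{j-1}\to\ZZ$, and put $\beta=\sum_j\alpha_j$.
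\end{definition}

\begin{theorem}\label{frames}
Every interpretable set has a frame.
\end{theorem}

Sets having a frame are closed under definable subsets. They are also closed under finite unions, as one sees by padding with factors $\cO$. Call an element \emph{framed} if it lies in a set, definable without parameters, which has a frame. By compactness it suffices to prove that every element is framed.

\begin{lem}\label{rules}
An element $e$ is framed in each of the following cases.
\begin{enumerate}
\item We have $e\in\dcl(h,\rho)$, where $h\in\dcl(e)$ is a tuple in $F$ and $\rho\in K^n\times\Gamma^r$.
\item There is an $e$-definable ball or point $B$ such that $(e,b)$ is framed for all $b\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are definable maps $h,\theta$ and a definable set $X'\ni e$ such that $\{\rho:\theta(h(x),\rho)=x\}$ is nonempty for all $x\in X'$. Let $\gamma(x)$ be the least element of its projection to $\ZZ^r$, for a fixed definable well-order. By (K1), its fibre over $\gamma(x)$ belongs to a fixed ring-definable family of subsets of $K^n$. This fibre is therefore coded by an element $q(x)$ of a residue set. The map $(h,q,\gamma)$ is injective. So $X'$ is basic and is its own frame.

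(2) The case of a point is clear. Otherwise, by compactness, one definable set $W$ having a frame contains $\{e\}\times B$. Write $B=B(e)$ for a definable family of balls. The set of $x$ with $\{x\}\times B(x)\subset W$ contains $e$ and has a frame.
\end{proof}

From now on $e$ is fixed. We regard it as an equivalence class in $\cO^n$.

\subsection{A type with finitely many conjugates}
For $C\subset\cO^n$, write $C_i$ for the projection to the first $i$ coordinates. There are a nonempty $e$-definable subset $C$ of the class $e$ and $e$-definable $\delta_i\in\Gamma\cup\{\infty\}$ with this property:
\begin{quote}
$(*)$ Every fibre of $C_i\to C_{i-1}$ is a union of balls of radius $\delta_i$ and contains no ball of radius $\delta_i-1$. If $\delta_i=\infty$, it contains no ball.
\end{quote}
Indeed, start with the whole class and proceed for $i=n,\dots,1$. Let $\delta_i$ be the least radius of a ball contained in a fibre of $C_i\to C_{i-1}$. If there is such a ball, keep only the points lying over balls of this radius contained in a fibre. Each step leaves the surviving fibres of the earlier steps unchanged.

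Let $F'$ be an $|F|^+$-saturated elementary extension of $F$. Let $\MM\supset F'$ be a large model of the theory of algebraically closed fields in (K4). Until the end of this section, types and algebraic closures are taken in $\MM$.

Say that $z$ is \emph{$\gamma$-generic} over $B\supset F$, for $\gamma\in\Gamma$, if $z=c+\tau u$, where $c\in\acl(B)$, $\tau\in F$ has order $\gamma$, and $u$ is integral with residue transcendental over the residue field of $\acl(B)$. This determines the type of $z$ over $Bc$. Say that $z$ is \emph{$\infty$-generic} if $z\in\acl(B)$.

\begin{lem}\label{finite}
There are $\gamma_i\in\{\delta_i-1,\delta_i\}$ such that, for each $i$, the following set $P_i$ is finite and nonempty. It consists of the types over $F$ of those $x\in C_i(F')$ for which each $x_j$ is $\gamma_j$-generic over $Fx_{<j}$.
\end{lem}

\begin{proof}
Suppose $P_{i-1}$ has been constructed. Let $x'$ range over the points of $C_{i-1}(F')$ with type in $P_{i-1}$, and let $z$ range over the fibre of $C_i$ above $x'$. Take $\Sigma_{x'}$ as in (K2). By (K4) and compactness, the pairs $(x',c)$ with $c\in\Sigma_{x'}$ have finitely many types over $F$.

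If $\delta_i=\infty$, then $z\in\Sigma_{x'}$, and we are done. Otherwise fix $\tau\in F$ of order $\delta_i-1$. By $(*)$, every $z$ has the form $c+\tau u$ with $c\in\Sigma_{x'}$ and $u$ integral.

Suppose some $z$ is $(\delta_i-1)$-generic over $Fx'$. Take $\gamma_i=\delta_i-1$. For every such $z$ the type of $(x',z)$ is determined by that of $(x',c)$, so $P_i$ is finite.

Suppose there is no such $z$. Then the residue of $u$ is always algebraic over the residue field of the structure generated by $Fx'c$. Fix the type of $(x',c)$. By compactness, this residue is a root of the reduction of one monic integral polynomial whose coefficients are terms in $x',c$ over $F$. We may take the reduction separable. Hensel's lemma gives $c'\in F'$, algebraic over $Fx'$, with $\ord(z-c')\ge\delta_i$, and the pairs $(x',c')$ have finitely many types. Take $\gamma_i=\delta_i$. Then $P_i$ is finite. It is nonempty because the fibre contains the ball of radius $\delta_i$ around $c'$ and $F'$ is saturated.
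\end{proof}

\subsection{Grids}
For a tuple $b$ in $F$, let $\cG(b)$ be the group of automorphisms of $\FF$ extending an element of $\Aut(F/e,b)$. Write $\cG$ when $b$ is empty. The $\gamma_i$ are $e$-definable, so $\cG$ preserves $P_n$.

Fix $x\in C(F')$ with type in $P_n$. It is interalgebraic over $F$ with a generic tuple of a power of the valuation ring. Hence its type over $\FF$ has finitely many Galois conjugates, and extends to a generically stable global type $p$ defined over $\FF$. The $\cG$-orbit of $p$ is thus finite. Let $p_i$ be its projection to the first $i$ coordinates.

For a realization $y$ of $p$, the coordinate $y_i$ is generic in a closed ball of radius $\gamma_i$, or a point, which is algebraic over $\FF y_{<i}$. The finite set of conjugates of this ball is a definable function of $y_{<i}$. The germ of this function on $p_{i-1}$ depends only on $p$.

We now use the theorem on strong germs \cite{ACP}: \emph{if a type is generically stable over $B$, every germ on it of a definable function has a representative definable over $B$ and the germ.} So our germ has a representative defined over the canonical base of $p$. Taking the union of the values of its finitely many $\cG$-conjugates, we get a $\cG$-invariant definable function $g_i$ on $\MM^{i-1}$ such that:
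\begin{itemize}
\item each $g_i(y')$ is a finite, possibly empty, set of closed balls of radius $\gamma_i$;
\item if $y$ realizes $p$ over $B\supset\FF$, then $y_i$ is generic over $By_{<i}$ in a member of $g_i(y_{<i})$.
\end{itemize}

A \emph{$J$-grid} is a sequence of finite sets $H_i\subset\FF^{\,i}$ built as follows. The set $H_0$ is a point. For each $y'\in H_{i-1}$ and each $B\in g_i(y')$, one puts in $H_i$ the tuples $(y',z)$ for $J$ points $z\in B$ whose differences have order exactly $\gamma_i$. If $\gamma_i=\infty$, one uses the single point of $B$.

\begin{lem}\label{hit}
For each formula $\chi(y,w)$ of $\MM$ there is $J$ such that, whenever $\chi(y,w)\in p$, the last set $H_n$ of every $J$-grid contains a solution of $\chi(y,w)$.
\end{lem}

\begin{proof}
We use induction on $n$. By (K4) and compactness there is $N$ with this property: if $\chi(y',\cdot,w)$ holds generically on a closed ball, then it holds on all but at most $N$ of its maximal open subballs. In particular, holding generically on a ball is a definable condition. Let $\chi'(y',w)$ say that $\chi(y',\cdot,w)$ holds generically on some member of $g_n(y')$. If $\chi(y,w)\in p$, then $\chi'(y',w)\in p_{n-1}$. Take $J>N$ large enough for $\chi'$.
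\end{proof}

\begin{lem}\label{coset}
Let $B_1,\dots,B_s\subset\FF$ be distinct closed balls of the same finite radius. The monic polynomials of degree $s$ with a root in each $B_i$ form a coset of a bounded module over the valuation ring.
\end{lem}

\begin{proof}
Choose $z_i\in B_i$, and $\tau$ whose order is the radius. Put $P=\prod_i(Z-z_i)$ and $P_i=P/(Z-z_i)$. A monic $Q$ of degree $s$ can be written $P+\tau\sum_i\mu_iP_i$, with $\mu_i=Q(z_i)/\tau P_i(z_i)$. If $Q$ has a root in each ball, the $\mu_i$ are integral. Conversely, suppose they are integral. Then $Q(z_i+\tau W)/\tau P_i(z_i)$ is an integral polynomial with reduction $W+\bar\mu_i$. So $Q$ has a root in $B_i$.
\end{proof}

\subsection{Proof of Theorem \ref{frames}}
By (K1), $C$ is defined by a condition on the angular components and orders of terms $f_j(y,\lambda)$, with $\lambda$ in $F$ and with auxiliary parameters $\rho_0$. Let $\rv(z)$ denote the class of $z$ modulo principal units. Take $J$ from Lemma \ref{hit} for the formula
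\[
\chi(y,w,w'):\qquad \bigvee_j\ \rv f_j(y,w)\ne\rv f_j(y,w').
\]
We prove the following by descending induction on $i$: \emph{if $b$ is a tuple in $F$ and $H_0,\dots,H_i$ is the beginning of a $J$-grid, invariant under $\cG(b)$, then $(e,b)$ is framed.} The case $i=0$, with $b$ empty, is the theorem.

\smallskip\noindent\emph{The case $i=n$.}
The finite set $H_n$ is Galois stable, so it has a code $h$ in $F$, and $h\in\dcl(e,b)$. There is an $h$-definable injection $\iota$ from $H_n$ to a power of $\rv(\FF)$. To construct it, separate the points by the $\rv$ of the coordinates of their difference from the mean, and repeat on each part (compare \cite{HK}). The finite set
\[
W=\bigl\{(\iota(y),(\rv f_j(y,\lambda))_j):y\in H_n\bigr\}
\]
is Galois stable. By quantifier elimination for algebraically closed valued fields with the sort $\rv$, it is definable over a finite subset of $\rv(F)$. Let $\rho$ consist of $\rho_0$ and the angular components and orders of this subset.

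Let $\sigma\in\Aut(F)$ fix $h$ and $\rho$, and extend it to $\FF$. It preserves $H_n$ and $W$ and commutes with $\iota$. Since $\iota$ is injective, it follows that
\[
\rv f_j(y,\sigma\lambda)=\rv f_j(y,\lambda)\qquad\text{for all $y\in H_n$ and all $j$.}
\]
By Lemma \ref{hit}, $\chi(y,\lambda,\sigma\lambda)\notin p$. So these equalities also hold at $x$, and $x$ lies in $(\sigma C)(F')$. Thus the classes $e$ and $\sigma e$ meet, and $\sigma e=e$. We have shown that $(e,b)\in\dcl(h,b,\rho)$. Lemma \ref{rules}(1) applies.

\smallskip\noindent\emph{From $i$ to $i-1$.}
Suppose $H_0,\dots,H_{i-1}$ are given. If $\gamma_i=\infty$, then $H_i$ is determined and invariant. Assume $\gamma_i$ is finite. Let $\mathcal Q$ be the set of Galois equivariant families $(Q_y)_{y\in H_{i-1}}$, where $Q_y$ is monic of degree $\#g_i(y)$ and has a root in each ball of $g_i(y)$.

This set is nonempty. Indeed, in each Galois orbit of pairs $(y,B)$ choose one pair, average a point of $B$ over its orbit under the stabilizer of the pair, and transport the result along the orbit.

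Equivariant functions on $H_{i-1}$ form a quotient of $F[y]$, which has a basis of monomials. Such a basis identifies $\mathcal Q$ with a subset of some $F^N$. This subset is definable over $F$ by (K4), and is invariant, so it is definable over $(e,b)$. By Lemma \ref{coset} it is a coset of a bounded $\cO$-module. Hence the fibres of its successive coordinate projections are balls or points.

The set of $\tau\in F$ with $\ord\tau=\gamma_i$ and $\ac\tau=1$ is an $e$-definable ball. By Lemma \ref{rules}(2), it suffices to show that $(e,b,Q,\tau)$ is framed for all such $\tau$ and all $Q\in\mathcal Q$. This follows from the induction hypothesis, applied to
\[
H_i=\{(y,z+j\tau):y\in H_{i-1},\ Q_y(z)=0,\ 0\le j<J\}.
\]
The proof is complete.\qed

\section{Constructible motivic functions}\label{functions}

\subsection{Basic sets}
Let $S$ be basic. As in \cite{CL}, let $\mathbb A=\ZZ[\LL^{\pm1},(1-\LL^{-i})^{-1}:i>0]$. Let $\cP(S)$ be the $\mathbb A$-algebra of functions, on the points of $S$ in the fields $K(\!(t)\!)$, generated by $\alpha$ and $\LL^\alpha$ for definable $\alpha:S\to\ZZ$. Let $\cP_+(S)$ consist of those functions which are nonnegative whenever $\LL$ is given a real value $q>1$. Let $\cP^0_+(S)$ be the subsemiring generated by $\LL-1$ and the characteristic functions of definable sets.

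Let $SK(S)$ be the semiring of isomorphism classes over $S$ of definable subsets of $S\times Q$, with $Q$ any residue set. Put
\[
\cC_+(S)=SK(S)\otimes_{\cP^0_+(S)}\cP_+(S).
\]
For $S$ in $\Def$, the semiring $\cC^\CL_+(S)$ is obtained by allowing only $Q=K^n$.

\begin{lem}\label{inject}
For $S$ in $\Def$, the map $\cC^\CL_+(S)\to\cC_+(S)$ is injective.
\end{lem}

\begin{proof}
Call $a\in SK(S)$ \emph{real} over a definable set $Z$ if its restriction is the class of a subset of some $Z\times K^n$. Summands of real classes are real. For $\pi\in\cP^0_+(S)$, the class $a$ is a summand of $\pi a$ on the definable set where $\pi\ne0$.

Consider the formal sums $\sum a_i\otimes\varphi_i$ in which each $\varphi_i$ vanishes outside a definable set $Z_i$ over which $a_i$ is real. To such a sum attach $\sum a_i\one_{Z_i}\otimes\varphi_i\in\cC^\CL_+(S)$, which does not depend on the $Z_i$. By the two remarks above, each defining relation of the tensor product, read in either direction, preserves this collection of sums and the attached element. This gives a left inverse on the image.
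\end{proof}

\subsection{Auxiliary sums}\label{sums}
Let $S$ be basic and $A=Q\times\ZZ^r$. The construction of sums over $K^n\times\ZZ^r$ in \cite[\S\S4.6, 5.2--5.8]{CL} uses only Presburger summation and the separation of variables in (K1). It therefore applies with $Q$ in place of $K^n$. We recall its outcome.

A function $\varphi\in\cC_+(S\times A)$ can be written $\sum a_i\otimes\varphi_i$, with $a_i\in SK(S\times Q)$ and $\varphi_i\in\cP_+(S\times\ZZ^r)$. We may assume that $\varphi_i$ vanishes over the points of $S$ where $a_i$ is empty. For any such expression, $\varphi$ is \emph{summable} if and only if each $\varphi_i$ is summable over $\ZZ^r$ at every point of $S$ and every $q>1$. In that case $\sum_A\varphi=\sum_i a_i\otimes\sum_{\ZZ^r}\varphi_i$, with $a_i$ now viewed over $S$.

These sums are linear, commute with base change, and are invariant under definable injections over $S$. A double sum exists if and only if the iterated sum does, and then they agree.

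Say that $w=\sum b_i\otimes\chi_i\in\cC_+(S)$ \emph{vanishes} at a point if, for every $i$, either $b_i$ is empty or $\chi_i$ is zero there. This does not depend on the expression. The criterion above shows that summability is unaffected by surjective base change, and by multiplication with a nowhere vanishing $w\in\cC_+(S)$. By cell decomposition, the volume of a bounded family in $\Def$ is zero on the set where the fibre has empty interior, and vanishes nowhere else.

\subsection{Interpretable sets}
For $X$ interpretable, a \emph{positive constructible function} on $X$ is a family $\varphi_h\in\cC_+(S)$, indexed by the morphisms $h:S\to X$ with $S$ basic, and compatible with pull-back. These families form a semiring $\cC_+(X)$, which is the previous one when $X$ is basic. Pull-back, extension by zero and the functions $\LL^\alpha$ are defined in the evident way. By Corollary \ref{descent} below, such a family amounts to a single function on a frame.

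\part{Construction of the push-forward}

\section{Statement of the main results}\label{statements}

\subsection{Integrals with parameters}
\begin{theorem}\label{main}
In both the algebraic and the analytic case, there is a unique way to assign, to each morphism $f:X\to Y$ of interpretable sets with a chart $u$, a set of \emph{integrable} functions $\varphi\in\cC_+(X)$ and their integrals $\int_f\varphi\,|du|\in\cC_+(Y)$, so that the following hold.
\begin{enumerate}
\item[(I1)] \emph{Linearity.} The function $0$ is integrable. A sum $\varphi+\varphi'$ is integrable if and only if both terms are. The integrable functions form a $\cC_+(Y)$-module on which the integral is linear.
\item[(I2)] \emph{Base change.} Base change along any morphism $Y'\to Y$ preserves integrability and commutes with the integral. If $Y'\to Y$ is surjective, it also reflects integrability.
\item[(I3)] \emph{Fubini.} Let $g:Y\to Z$ have a chart $v$, and give $gf$ the chart $(v\circ f,u)$. Then $\varphi$ is integrable along $gf$ if and only if there is a negligible $N\subset Y$ such that $\varphi'=\varphi\,\one_{X\setminus f^{-1}N}$ is integrable along $f$ and its integral is integrable along $g$. For every such $N$,
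\[
\int_{gf}\varphi\,|dv\,du|=\int_g\Bigl(\int_f\varphi'\,|du|\Bigr)|dv|.
\]
\item[(I4)] \emph{Normalization.} (a) If $Y$ is basic, $X$ embeds over $Y$ in $Y\times Q$ for a residue set $Q$, and $u$ is empty, then $1$ is integrable with integral $[X]$. (b) If $Y$ is in $\Def$, $X=Y\times F^m\times K^n\times\ZZ^r$, and $f,u$ are the projections to $Y$ and $F^m$, then on $\cC^\CL_+(X)$ integrability and integrals are those of {\rm(K5)}.
\end{enumerate}
Moreover, if $u$ and $u'$ are charts of the same length, then
\begin{equation}\label{cov}
\int_f\varphi\,|du'|=\int_f\varphi\,\LL^{-\ord(\partial u'/\partial u)}\,|du|,
\end{equation}
and either side exists as soon as the other does.
\end{theorem}

For $f$ discrete and $u$ empty we write $\sum_{X/Y}\varphi$ for the integral.

\subsection{Functions and their direct images}\label{graded}
Let $\Int$ be the category of pairs $(X,c)$, with $X$ interpretable and $c$ a chart for the map from $X$ to the point. Its morphisms are all definable maps. An object of $\Def$ is given its valued field coordinates as chart. In the algebraic case every interpretable set has a chart, by Proposition \ref{charts}. The chart serves only to fix a volume form, as the affine embedding does in \cite{CL}.

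Let $C^d_+(X)$ consist of the functions supported on a definable set of dimension at most $d$, two being identified if they agree outside a set of smaller dimension. Elements of $C_+(X)=\bigoplus_dC^d_+(X)$ are called \emph{Functions}, following \cite{CL}.

Let $x\in X$ have dimension $d$, and let $w$ be a basis of $\acl(x)\cap F$. Put $\nu_X(w)=\min_I\ord(\partial c_I/\partial w)$, where $c_I$ runs over the $d$-tuples of coordinates of $c(x)$. For $X$ in $\Def$, the form $\LL^{-\nu_X(w)}|dw|$ is the canonical volume form of \cite[\S8.3]{CL}.

Let $f:X\to Y$ be a morphism in $\Int$. A definable set $Z\subset X$ is \emph{of type $(d,e)$} if $\dim f(Z)\le e$ and $f|_Z$ has a chart $u$ of length $d-e$. If $x\in Z$ has dimension $d$, then $f(x)$ has dimension $e$. At such a point put
\[
j_u(x)=\nu_X(v,u)-\nu_Y(v),
\]
where $v$ is a basis of $\acl(f(x))\cap F$. By the chain rule this does not depend on $v$. As in \ref{jac}, it extends to a definable function on $Z$.

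\begin{theorem}\label{functor}
There is a unique additive direct image $f_!$ on $f$-integrable Functions, for $f$ in $\Int$, with the following description. A sum of Functions is $f$-integrable if and only if each term is. If $\varphi$ is supported on a set $Z$ of type $(d,e)$, its class in $C^d_+(X)$ is $f$-integrable if and only if the integral below exists outside a subset of $Y$ of dimension less than $e$, and then
\begin{equation}\label{push}
f_![\varphi]=\Bigl[\int_{f|_Z}\varphi\,\LL^{-j_u}\,|du|\Bigr]\in C^e_+(Y).
\end{equation}
For $X$ over $S$, let ${\rm I}_SC_+(X)$ consist of the Functions integrable along $X\to S$. Then axioms {\rm A0--A8} of \cite[Theorem 10.1.1]{CL} hold on $\Int$. Explicitly:
\begin{enumerate}
\item A Function $\Phi$ is $gf$-integrable if and only if it is $f$-integrable and $f_!\Phi$ is $g$-integrable. In that case $(gf)_!\Phi=g_!f_!\Phi$.
\item If $\Phi$ is $f$-integrable and $\psi\in\cC_+(Y)$, then $f_!(f^*\psi\cdot\Phi)$ exists and equals $\psi\,f_!\Phi$.
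\item For an inclusion, $f_!$ is extension by zero. For a projection $Y\times D\to Y$, where $D$ has dimension zero and the empty chart, it is induced by summation over $D$.
\item If $X\subset Y\times F$ is a family of balls of radius $\alpha$, then $f_![\one_X]=\LL^{-\alpha}[\one_Y]$. For an isomorphism, $f_!$ is transport followed by multiplication by $\LL^{\nu_Y-\nu_X}=\LL^{{\rm ordjac}f\circ f^{-1}}$.
\end{enumerate}
In the algebraic case, the restriction of this functor to $\Def$ and to the Functions of \cite{CL} is the functor of \cite[Theorem 10.1.1]{CL}.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Construction for basic sets}\label{basic}
Let $S$ be basic and $X=S\times F^m\times A$, with $A$ auxiliary. A \emph{test map} consists of a morphism $h:S\to S_0$ with $S_0$ in $\Def$, and a morphism $\rho:S_0\times F^m\to R=K^n\times\ZZ^r$ such that each $\rho(s_0,\cdot)$ has bounded fibres. Let $v_\rho\in\cC_+(S\times R)$ be the pull-back of the volume of these fibres. We drop $h$ from the notation.

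By (K1), any finite collection of definable subsets of products of $X$ with auxiliary sets is pulled back along
\[
X\longrightarrow S\times A\times R,\qquad (s,x,a)\longmapsto(s,a,\rho(s,x)),
\]
for some test map. One takes for $\rho$ the angular components and orders of enough terms, including the coordinates of $x$. Hence each $\varphi\in\cC_+(X)$ is the pull-back of a function $\psi$ on the image of such a map. We call $\varphi$ integrable if $\psi v_\rho$ is summable, and put
\[
\int\varphi\,|dx|=\sum_{A\times R}\psi\,v_\rho.
\]

This is unchanged when the test map is refined, by (K5) and \ref{sums}. Now suppose that $\varphi$ has two such presentations. Their equality in $\cC_+(X)$ is a finite chain of defining relations of the tensor product. All the sets and functions in this chain descend to the image of a common refinement. So the two presentations agree on that image, and the definition is independent of the choices.

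For a morphism of basic sets with a chart, use an embedding $(f,u,a)$ into $S\times F^m\times A$ and extend by zero. Any other choice $a'$ is a function of $(s,a,\rho)$ for a suitable test map. Since auxiliary sums are invariant under injections, $a$ and $(a,a')$ give the same result, hence so do $a$ and $a'$.

For basic sets, (I1), (I2) and (I4)(a) now follow from \ref{sums}. Property (I4)(b) follows from linearity and Fubini in (K5). A function supported on a negligible set has integral zero, since the relevant fibres of $\rho$ have empty interior.

\subsection{Fubini for basic sets}
We may take $Z=S$, $Y=S\times F^{m'}\times A'$ and $X=Y\times F^m\times A$, with variables $(s,y,a',x,a)$. Write $\varphi=\psi(s,a',a,\rho(s,y,x))$. The volume in $x$ of the fibres of $\rho$ has the form $w(s,\rho'(s,y),\rho)$ for a second test map $\rho'$. By (K5), $v_\rho=\sum_{\rho'}w\,v_{\rho'}$. Hence the total integral is
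\begin{equation}\label{four}
\sum_{a',\rho'}\ \sum_{a,\rho}\psi\,w\,v_{\rho'},
\end{equation}
and it exists exactly when this sum does.

Let $N\subset Y$ be the union of the fibres of $\rho'$ with empty interior. It is negligible by (K3). The function $v_{\rho'}$ is zero for these fibres and vanishes nowhere else. So if \eqref{four} exists, then $\sum_{a,\rho}\psi w$ exists for the other fibres. Its pull-back is the inner integral over $Y\setminus N$, and the outer integral is \eqref{four}.

Conversely, suppose the iterated integral exists after removing a negligible set $N_1$. Choose $\rho'$ so that $N_1$ is a union of its fibres. Then $N_1\subset N$, and the same computation identifies the iterated integral with \eqref{four}. This proves (I3) for basic sets.

\subsection{Change of variables for basic sets}
Put $j=\ord(\partial u'/\partial u)$, and choose $a$ so that both $(f,u,a)$ and $(f,u',a)$ are injective. Embed $X$ in $S\times F^{2m}\times A$ by $(f,u,u',a)$. Take a test map $\rho$ along which $X$, $\varphi$ and $j$ are pulled back. Let $W$ be the image of $X$ in $S\times A\times R$, and let $\varphi$ come from $\psi\in\cC_+(W)$.

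Each fibre of $X\to W$ is a fibre of $\rho$. It is the graph of a bijection $G_1\to G_2$ between bounded subsets of $F^m$, whose Jacobian has order $j$ at generic points. Apply (K5) over the object of $\Def$ consisting of the triples $(s_0,\rho,j)$ with these properties. This gives $\vol G_2=\LL^{-j}\vol G_1$ on $W$. By Fubini, the two sides of \eqref{cov} are $\sum_{W/S}\psi\vol G_2$ and $\sum_{W/S}\psi\,\LL^{-j}\vol G_1$. So they agree.

\subsection{Mass of a frame}\label{mass}
A definable family of balls $B_s$ of radius $\alpha(s)$ over a basic set has volume $\LL^{-\alpha}$. Indeed, take $\Sigma_s$ as in (K2). If $B_s$ meets $\Sigma_s$, the mean of the intersection is a definable centre. If not, $B_s$ is one of the balls of \ref{cells}. In both cases the family is pulled back from the family of balls in (K5).

Let $U$ be a frame of $X$ and let $S\to X$ be a morphism with $S$ basic. Integrating the coordinates $b_M,\dots,b_1$ in turn, we obtain
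\begin{equation}\label{massone}
\int_{S\times_XU\to S}\LL^\beta\,|db|=1.
\end{equation}

\subsection{The general construction}
Let $f:X\to S$ have a chart $u$, with $S$ basic. Choose a frame $\pi:U\to X$ by Theorem \ref{frames}. Then $(u\circ\pi,b)$ is a chart for $f\pi$, a morphism of basic sets. Define integrability and the integral by
\begin{equation}\label{defint}
\int_f\varphi\,|du|=\int_{f\pi}\LL^\beta\,\pi^*\varphi\,|du\,db|.
\end{equation}
Let $U'$ be a second frame, with weight $\beta'$. Then $U\times_XU'$ is a frame with weight $\beta+\beta'$. By \eqref{massone} and the basic case of (I3) and \eqref{cov}, it gives the same integrability condition and the same integral as $U$, and also as $U'$. So \eqref{defint} is independent of the frame.

A basic set is its own frame, so \eqref{defint} extends \ref{basic}. Frames pull back to frames under morphisms $S'\to S$ of basic sets. Hence (I1) and (I2) hold for basic targets. So does \eqref{cov}, because $\partial(u',b)/\partial(u,b)=\partial u'/\partial u$.

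Now let $Y$ be arbitrary. Call $\varphi$ integrable if its base change along every $S\to Y$ with $S$ basic is integrable. The resulting integrals are compatible with pull-back. By definition they form an element of $\cC_+(Y)$, and this is our integral.

Integrability can be tested on any one surjection $V\to Y$ with $V$ basic, because $S\times_YV\to S$ is then a surjection of basic sets. Properties (I1), (I2), (I4) and \eqref{cov} follow. Functions supported on negligible sets still have integral zero.

\subsection{Fubini in general}
Assume first that $Z$ is basic. Choose frames $U$ of $X$ and $V$ of $Y$, with weights $\beta$ and $\beta'$. Then $W=U\times_YV$ is a frame of $X$ with weight $\beta+\beta'$. It is also a frame of $X\times_YV$ with weight $\beta$.

Apply the basic case of (I3) to $\LL^{\beta+\beta'}\varphi$ along $W\to V\to Z$. We find that $\varphi$ is integrable along $gf$ if and only if there is a negligible $N'\subset V$ with these two properties: the base change of $\varphi$ is integrable over $V\setminus N'$, and $\LL^{\beta'}$ times its integral is integrable over $Z$. The last integral is then the integral of $\varphi$ along $gf$.

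Given $N$ as in (I3), take for $N'$ its inverse image in $V$. Conversely, given $N'$, put
\[
N=\{y\in Y:V_y\subset N'\}.
\]
The fibres $V_y$ are open, so they contain points generic over $y$. Hence $N$ is negligible. The map $V\setminus N'\to Y\setminus N$ is surjective, so $\varphi$ is integrable over $Y\setminus N$ by (I2). The pull-back of its integral agrees with the previous inner integral outside $N'$. Now \eqref{defint}, applied to $g$, gives (I3).

For general $Z$, choose a frame $Z'\to Z$. If $\varphi$ is integrable, the case just treated gives a negligible $N'\subset Y\times_ZZ'$. Let $N$ be the set of $y$ whose whole fibre lies in $N'$. As before, $N$ is negligible and $\varphi$ is integrable over $Y\setminus N$. The remaining assertions of (I3) are checked after each base change $S\to Z$ with $S$ basic. This finishes the proof of existence.

\begin{cor}\label{descent}
If $\pi:U\to X$ is a frame, then $\pi^*$ identifies $\cC_+(X)$ with the set of functions on $U$ whose two pull-backs to $U\times_XU$ agree.
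\end{cor}

\begin{proof}
By \eqref{massone}, (I1) and (I2), the inverse map is $\psi\mapsto\int_\pi\LL^\beta\psi\,|db|$.
\end{proof}

\subsection{Uniqueness}
Consider any assignment satisfying (I1)--(I4). We show in turn that integrability and integrals are the ones constructed above. For an injection of basic sets, (I1) and (I4)(a) force the integral to be extension by zero.

Let $S$ be basic and $\varphi\in\cP_+(S\times\ZZ^r)$. By (K1), $\varphi$ is pulled back along a surjection from $S$ onto a definable subset of some $\ZZ^l$. So its sum is determined by (I2) and (I4)(b). Next let $a=[T]\in SK(S\times Q)$. We compute the sum of $\varphi$ over $T\times\ZZ^r$ in two ways, through $S\times Q\times\ZZ^r$ and through $T$. This determines the sum of $a\otimes\varphi$. So all auxiliary sums are determined.

In the situation of \ref{basic}, the integral of $1$ along $X\to S\times A\times R$ must be $v_\rho$, by (I2) and (I4)(b). Then (I1) and (I3) determine all integrals between basic sets.

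Finally, for a frame $\pi$, we must have $\int_\pi\LL^\beta|db|=1$ by \eqref{massone} and (I2). Then (I1) and (I3) force \eqref{defint}, and (I2) settles the case of arbitrary targets.\qed

\section{Proof of Theorem \ref{functor}}\label{prooffunctor}

\subsection{}\label{small}
Let $Z\subset X$ have dimension at most $d$. Let $x\in Z$ have dimension $d$, and put $e=\dim f(x)$. Some $d-e$ coordinates of $c(x)$ form a basis over $f(x)$. So $x$ lies in a definable set of type $(d,e)$. By compactness, $Z$ is a finite disjoint union of such sets and of a set of dimension less than $d$. This gives uniqueness.

Now let $Z$ be of type $(d,e)$. A negligible subset of $Z$ has dimension less than $d$. Conversely, let $Z'\subset Z$ have dimension less than $d$. If $x\in Z'$ and $\dim(x/f(x))=d-e$, then $\dim f(x)<e$. By compactness, $Z'$ becomes negligible after a subset of dimension less than $e$ is removed from $Y$.

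It follows that \eqref{push} depends neither on the representative $\varphi$ nor on the extension of $j_u$. It does not depend on $u$, by \eqref{cov} and the identity $j_{u'}=j_u-\ord(\partial u'/\partial u)$. A set of two different types $(d,e)$ and $(d,e')$ has dimension less than $d$. So common refinements and (I1) show that $f_!$ is well defined and additive.

\subsection{}
We prove (1). Let $g:Y\to Y'$. After partitioning, we may assume that $\Phi=[\varphi]$ is supported on a set $Z$ of type $(d,e)$ for $f$, with chart $u$, and that $f(Z)$ is of type $(e,e')$ for $g$, with chart $v$. Then $Z$ is of type $(d,e')$ for $gf$, and at points of dimension $d$ we have
\[
j_{(v\circ f,u)}=j_u+j_v\circ f.
\]
By \ref{small}, the negligible subsets of $f(Z)$ are its subsets of dimension less than $e$, up to removing from $Y'$ a set of dimension less than $e'$. So (1) follows from (I3).

Statement (2) follows from (I1). In (3), and for the balls in (4), we have $j_u=0$, so the claims follow from \eqref{push} and \ref{mass}. For an isomorphism, $u$ is empty and $j_u=\nu_X-\nu_Y$. Together with additivity, these statements contain axioms A0--A8.

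Finally, in the algebraic case, the Functions of \cite{CL} embed in ours by Lemma \ref{inject}. For morphisms in $\Def$, formula \eqref{push} preserves them by (I4)(b). The restricted functor satisfies the axioms of \cite[Theorem 10.1.1]{CL}, so by the uniqueness in that theorem it is the functor constructed there.\qed

\part{Comparison with classes over the residue field}

\section{Families of finite type}\label{comparison}

\subsection{Admissible maps}
Fix a field $K_0\supset k$. We allow constants from $K_0(\!(t)\!)$ and let $K$ range over the fields containing $K_0$. Let $P$ be a residue set and $X$ an interpretable set. A family of maps $P(K)\to X(K(\!(t)\!))$ is \emph{admissible} if its composite with some definable surjection $\tilde P\to P$, $\tilde P\subset K^n$, has the form $\xi\mapsto\theta(\xi)$. Here $\theta$ is a definable partial map from $F^n$ to $X$, and $\xi$ is viewed as a tuple of constant series. Tuples of admissible maps are admissible, and so are their composites with definable maps.

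\begin{lem}\label{adm}
The inverse image of a definable set under an admissible map is definable.
\end{lem}

\begin{proof}
By (K1) it suffices to prove the following for each term $g$. There is a finite partition of affine space over $K_0$ into locally closed affine subvarieties, on each of which $g(\xi)$ is either zero or of the form $\sum_{i\ge i_0}g_i(\xi)t^i$, with all $g_i$ regular and $g_{i_0}$ invertible.

We use induction on $g$. Sums, products, inverses and analytic symbols, applied to such series, give Laurent series with regular coefficients. The coefficients of such a series generate a finitely generated ideal. Hence partitioning by the first nonzero coefficient produces finitely many pieces.
\end{proof}

We say that $X$ is \emph{of finite type} if it is the image of an admissible map. By Lemma \ref{adm}, $X$ is then in admissible bijection with a residue set, which is unique up to definable bijection. We denote its class by $[X]\in SK(K_0)$, the semiring of residue sets over $K_0$ up to definable bijection. For example, every quotient of a definable subset of $(\cO/t^n\cO)^m$ is of finite type, and $[\cO/t^n\cO]=\LL^n$, where $\LL=[K]$.

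\begin{theorem}\label{integral}
Let $S$ be in $\Def$ and let $f:X\to S$ be discrete, with all fibres of finite type. There are a definable set $R\subset S\times Q\times\ZZ^r$, with $Q$ a residue set, and a coordinate $\ell$ of $\ZZ^r$, nonnegative on $R$, such that:
\begin{enumerate}
\item $\sum_{X/S}1$ and $\sum_{R/S}\LL^\ell$ exist and are equal in $\cC_+(S)$;
\item for every point $s$ of $S$ in $K_0(\!(t)\!)$, only finitely many of the residue sets $R_{s,\gamma}$, $\gamma\in\ZZ^r$, are nonempty, and
\[
[X_s]=\sum_\gamma\,[R_{s,\gamma}]\,\LL^{\ell(\gamma)}\qquad\text{in }SK(K_0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We replace (2) by a statement suited to induction.
\begin{quote}
(2$'$) For every admissible map $P\to S$, over any $K_0$, there are admissible maps $(P\times_SR_\gamma)\times K^{\ell(\gamma)}\to X$ over $S$ which together induce a bijection onto $P\times_SX$.
\end{quote}
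Take $P$ to be a point $s$. By Lemma \ref{adm}, (2$'$) partitions the residue set attached to $X_s$ into countably many definable subsets, for all $K$ at once. By compactness only finitely many are nonempty. So (2$'$) implies (2), and also the existence of $\sum_{R/S}\LL^\ell$.

Choose a frame $U$ of $X$, and map $U_j$ to $S_j=S\times(\ZZ\times F)^j$ by
\[
(x,b_1,\dots,b_j)\longmapsto(f(x),\alpha_1,b_1,\dots,\alpha_j,b_j).
\]
Each fibre is identified with a definable subset of a fibre of $f$. So this map is discrete with fibres of finite type. We prove (1) and (2$'$) for $U_j\to S_j$ by descending induction on $j$. The case $j=0$ is the theorem. For $j=M$, the basic set $U$ embeds over $S_M$ in the product of $S_M$ with an auxiliary set. We take its image for $R$, with $\ell=0$.

Suppose that $(R,\ell)$ works for $U_j\to S_j$. The fibre of $U_j$ at $(y,\alpha,z)\in S_{j-1}\times\ZZ\times F$, viewed as a subset of $X$, depends on $z$ only through $z+t^\alpha\cO$. The fibre of $U_{j-1}$ at $y$ is the disjoint union of these subsets, over all $\alpha$ and all cosets.

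Apply (K2) to $R$ in the variable $z$. This gives finite sets $\Sigma_{y,\alpha}$. We choose a representative of each coset of $t^\alpha\cO$ as follows.
\begin{itemize}
\item[(a)] If the coset meets $\Sigma_{y,\alpha}$, take the mean of the intersection. These points form a definable family of finite sets, so they have auxiliary coordinates by (K2).
\item[(b)] The other cosets are exactly those contained in a ball $D=c+t^\gamma(\xi+t\cO)$ of \ref{cells} with $\gamma<\alpha$. For the cosets in $D$ take
\[
c+t^\gamma(\xi+\eta_1t+\dots+\eta_et^e),\qquad e=\alpha-\gamma-1,\quad\eta\in K^e.
\]
The fibre of $R$ is constant on $D$.
\end{itemize}
Let $R'$, over $S_{j-1}$, be the disjoint union over all $\alpha$ of the fibres of $R$ at the points in (a) and on the balls in (b). Give it the exponent $\ell'=\ell$ in case (a) and $\ell'=\ell+e$ in case (b), added as a coordinate.

Let $P\to S_{j-1}$ be admissible. Once the integer parameters are fixed, the representatives above form an admissible map from a residue set over $P$ to $S_j$. Applying the induction hypothesis to each of these maps gives (2$'$) for $(R',\ell')$.

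For (1), let $E$ be the interpretable set of triples $(y,\alpha,z+t^\alpha\cO)$. Then $S_j$ is a frame of $E$, and $U_j=U_{j-1}\times_ES_j$. By (I2), the sum $\psi=\sum_{U_{j-1}/E}1$ exists and pulls back to $\sum_{R/S_j}\LL^\ell$. On the cosets in (a), we read $\psi$ off at the definable representatives. On the cosets in (b), $\psi$ is pulled back from the set of balls $D$, by Corollary \ref{descent}. By \eqref{defint}, the sum of $1$ over the cosets in $D$ is $\LL^\alpha\LL^{-\gamma-1}=\LL^e$. Now (I3) gives $\sum_{U_{j-1}/S_{j-1}}1=\sum_{R'/S_{j-1}}\LL^{\ell'}$.
\end{proof}

\subsection{Rationality}
\begin{cor}
Let $X\to\NN$ be discrete with fibres $X_n$ of finite type. In $SK(k)[\![T]\!]$, the series $\sum_n[X_n]T^n$ is a finite sum of series
\[
[Q]\,\LL^{a_0}T^{b_0}\prod_{i=1}^s\frac1{1-\LL^{a_i}T^{b_i}},
\]
where $Q$ is a residue set, all exponents are nonnegative, and $b_i\ge1$ for $i\ge1$. Each fraction stands for its geometric series.
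\end{cor}

\begin{proof}
By (K1), the set $R$ of Theorem \ref{integral} is a finite disjoint union of products of a residue set with a Presburger subset of $\NN\times\ZZ^r$. A Presburger set is a finite disjoint union of translates of finitely generated free monoids \cite{ES}. Each generator has nonnegative $\ell$-coordinate, since $\ell\ge0$ on $R$. It has positive $n$-coordinate, since the fibres over $\NN$ are finite. Now sum over each monoid.
\end{proof}

Restricted to algebraically closed $K$, residue sets become constructible sets. The corollary then describes the $X_n$ up to piecewise isomorphism. It applies, for instance, to the orbit sets $V(K[t]/t^n)/G(K[t]/t^n)$, for an affine group scheme $G$ acting on an affine scheme $V$, both of finite type over $k[\![t]\!]$. It applies equally to quotients of $(K[t]/t^n)^m$ by equivalence relations defined, uniformly in $n$, with analytic functions.

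\end{document}
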